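\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\prf}{\noindent{\bf Proof}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title{Topological Graph Polynomials and Gaussian Integrals:\\
Non-Orientable Ribbon Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krajewski, Rivasseau, Tanasa and Wang showed that, for an orientable ribbon graph, a Gaussian integral computes the two lowest orders of the multivariate Bollob\'as-Riordan polynomial. We remove the orientability hypothesis and reach every order. For any ribbon graph with $n$ edges and Euler genus $g$, the part of the polynomial with $k$ boundary components is a linear combination of $n^{O(g+k)}$ Pfaffians. In particular quasi-trees can be counted in polynomial time on every fixed surface. We also show that an exponent linear in $g$ is necessary. This holds unconditionally for formulas of our type, and for all algorithms under the Exponential Time Hypothesis. A bounded number of our Pfaffians suffices exactly on the orientable surfaces, the projective plane and the Klein bottle.
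\end{abstract}

\section{Introduction}

A Gaussian integral can replace a sum of exponentially many terms by one determinant. The oldest instance is Kirchhoff's formula for the spanning trees of an electrical network. In quantum field theory the same formula produces the Symanzik polynomials, and places them among the specializations of the Tutte polynomial.

On Moyal space, Feynman graphs become ribbon graphs. Krajewski, Rivasseau, Tanasa and Wang \cite{KRTW}, building on \cite{GR}, evaluated the corresponding Gaussian integrals with Grassmann variables. They obtained the two lowest orders, in the variable that counts boundary components, of a multivariate Bollob\'as-Riordan polynomial. The lowest order is the sum over \emph{quasi-trees}, the spanning subgraphs with one boundary component. Their ribbon graphs are orientable, although the Bollob\'as-Riordan polynomial is defined without this restriction \cite{BR}.

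In combinatorics the orientable formula is known as the Matrix--Quasi-tree Theorem \cite{Bou,MMN}, and several recent papers extend it. Deng, Jin and Yan allowed one twisted loop on a one-vertex graph \cite{DJY}. Ding and Kim treated the larger class of pseudo-orientable ribbon graphs, and found graphs to which the theorem does not extend \cite{DK}. Proving a conjecture of Whistler, Deng and Zhang showed that the principal minors of a single real matrix detect the quasi-trees exactly when a certain lift of the delta-matroid is regular \cite{DZ}. For arbitrary ribbon graphs there is a symbolic formula in which each coefficient has to be reduced modulo $2$ \cite{DJYY}. Whistler, using \cite{GS}, showed that counting quasi-trees is \#P-complete when the genus is unbounded \cite{Whi}.

These results leave open what happens on a given non-orientable surface. The dimer model suggests an answer. On any surface of Euler genus $g$ its partition function is a combination of $2^g$ Pfaffians \cite{GL,Tes}, and one may hope for a similar formula for quasi-trees.

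In this paper we give a Pfaffian formula for all ribbon graphs, and we show that this hope is nevertheless false. The formula (Theorems \ref{general} and \ref{main}) covers both Symanzik polynomials and every order of the Bollob\'as-Riordan polynomial. For quasi-trees of a graph with $n$ edges it has at most $(Cn)^{3g-2}$ terms. Each term comes from a Grassmann field coupled to a flat background. A bounded number of backgrounds suffices on orientable surfaces, on the projective plane and on the Klein bottle. On every other surface the number needed grows polynomially, with an exponent between $\lfloor g/3\rfloor$ and $3g-2$ (Theorem \ref{threshold}). Finally, counting quasi-trees is \#W[1]-hard in the parameter $g$, and under the Exponential Time Hypothesis no algorithm does it in time $f(g)n^{o(g)}$ (Theorem \ref{hard}).

The method owes much to Kenyon \cite{Ken}. Extending Forman \cite{For}, he showed that the Laplacian twisted by flat $SL_2$ connections counts subgraphs with one cycle per component, sorted by isotopy class; see also \cite{KW}. A quasi-tree has many cycles in one component. Such subgraphs appear with determinantal weights in \cite{KL}, and we need to count them with weight one. We therefore add odd translations to $SL_2$. The Grassmann calculus for forests is that of \cite{CJSSS}. Our leading term argument is modeled on those for trace functions \cite{FG,BW}, and the use of one odd variable per triangle is suggested by \cite{PZ}.

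The paper is organized as follows. The next section fixes notations. The third section defines the Grassmann integral and proves the Pfaffian formulas. The fourth treats the surfaces on which finitely many backgrounds suffice, and recovers the orientable formula as a special case. The fifth proves the lower bounds.

\section{Graph Polynomials}

\subsection{Ribbon graphs, Notations}

A ribbon graph $G=(V,E)$ is a surface made of discs, the vertices, joined by possibly twisted bands, the edges. We put $n=|E|$. For $A\subset E$, let $k(A)$ and $bc(A)$ be the numbers of connected components and of boundary components of $(V,A)$. The Euler genus of a connected $G$ is $g=2-|V|+|E|-bc(E)$. Capping the boundary components by discs, the faces, gives the closed surface of $G$. Conversely, a connected graph embedded in a surface thickens to a ribbon graph, whose Euler genus is at most that of the surface.

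Each edge has a weight $\beta_e$, and $\beta^A=\prod_{e\in A}\beta_e$. Vertices may also carry \emph{flags}, the external legs of field theory.

\subsection{Bollob\'as-Riordan and Symanzik polynomials}

The multivariate Bollob\'as-Riordan polynomial and the quasi-tree polynomial are
\begin{equation}
Z_G(q,\beta,w)=\sum_{A\subset E}q^{k(A)}\beta^A w^{bc(A)},\qquad
Q_G(\beta)=\sum_{bc(A)=1}\beta^A .
\end{equation}
We write $\tau_G(\beta)$ for the sum over spanning trees. Both $Q_G$ and $\tau_G$ vanish if $G$ is disconnected.

Suppose that $G$ has $N$ flags. Cutting the boundary of $(V,A)$ at the flags creates $2N$ endpoints, which the resulting arcs join in pairs.

\begin{definition}
For a pairing $\pi$, the polynomial $\Xi^\pi_G$ is the sum of $\beta^A$ over the sets $A$ that induce $\pi$ and have a flag on every boundary component.
\end{definition}

For $N=1$ this is $Q_G$. For orientable $G$, the pairing records the cyclically ordered set of flags on each boundary component. The $\Xi_G^\pi$ are then the coefficients of the polynomial $\Xi_G$ of \cite{KRTW} at $w_\emptyset=0$.

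According to \cite{KRTW}, the first Symanzik polynomial of a connected orientable graph, with Moyal parameter $\theta$ and Schwinger parameters $\alpha_e$, is
\begin{equation}
U^\star_G=(\theta/2)^{1-|V|}\Big(\prod_e\alpha_e\Big)\,Q_G(\beta),\qquad \beta_e=\theta/2\alpha_e .
\end{equation}
The second polynomial $V_G^\star$ is quadratic in the external momenta, with similar prefactors. In its real part, the coefficient of $p_i\cdot p_j$ is the sum over subgraphs with two boundary components that separate the flags $i$ and $j$. In its imaginary part, the coefficient of $p_i\Theta p_j$ is a sum over quasi-trees, signed by the order in which $i$ and $j$ follow a reference flag. Each coefficient is thus a combination of polynomials $\Xi_G^\pi$ in which at most three flags are kept.

For non-orientable $G$ we take these sums as definitions, after choosing a direction at the reference flag. We do not claim that they are amplitudes of a Moyal theory.

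\subsection{Grassmann delta functions}

Let $\psi=(\chi,\omega)$ be a pair of odd elements of a Grassmann algebra. Put $\delta(\psi)=\chi\omega$ and normalize $\int d\psi\,\delta(\psi)=1$. Then
\begin{equation}\label{delta}
\int d\psi\,1=0,\qquad \delta(\psi)^2=0,\qquad
\delta(\psi-\psi')f(\psi)=\delta(\psi-\psi')f(\psi').
\end{equation}
Let $\Gamma$ be the group of maps $\psi\mapsto h\psi+\eta$, with $h\in SL_2$ and $\eta$ a pair of odd elements. It preserves $d\psi$ and $\delta(\psi-\psi')$, and
\begin{equation}\label{loop}
\int d\psi\,\delta(\psi-h\psi-\eta)=\det(1-h)=2-\tr h .
\end{equation}

The Grassmann integral of the exponential of a quadratic form is a Pfaffian. This remains true with linear factors $L$ in the integrand, since $L=\pm\int d\zeta\,e^{\zeta L}$ for a new odd variable $\zeta$.

\section{Grassmann Representation on a Surface}

\subsection{Backgrounds}

Let $\Sigma$ be a closed connected surface of Euler genus $g$ from which $b\ge1$ open discs, the holes, are removed. We mark $N\geq0$ disjoint intervals of $\partial\Sigma$. A \emph{triangulation} is a family of $d$ disjoint \emph{arcs} that cut $\Sigma$ into $T$ hexagons, called \emph{triangles}. In each hexagon, three alternate sides are arcs or marked intervals. We call only these three its \emph{sides}; the other three lie in the unmarked boundary. Since $T-d=2-g-b$ and $3T=2d+N$,
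\begin{equation}\label{count}
d=3g+3b+N-6,\qquad T=2g+2b+N-4 .
\end{equation}

A \emph{background} consists of an element $\rho_\sigma\in\Gamma$ for each transversely oriented arc $\sigma$, and an odd pair $\psi_i$ for each marked side. The transport $\rho_\gamma$ along a path $\gamma$ is the ordered product of the $\rho_\sigma^{\pm1}$ over the arcs that it crosses. For a closed curve we put $t_\gamma=2-\tr h_\gamma$, where $h_\gamma$ is the linear part of $\rho_\gamma$.

Let $G$ be a graph \emph{drawn} in $\Sigma$, which means that its edges may cross. It has one flag running from a vertex $v_i$ to each marked side. The \emph{width} of the drawing is the largest number of times that the edges and flags, taken together, cross one arc.

\begin{definition}
With $\rho_e$ the transport from $v$ to $u$ along $e=uv$, and $\rho_i$ the transport along the $i$-th flag,
\begin{equation}\label{Z}
\cZ_G=\int\prod_v d\psi_v\prod_{e=uv}\big(1+\beta_e\,\delta(\psi_u-\rho_e\psi_v)\big)\prod_{i=1}^N\delta(\psi_i-\rho_i\psi_{v_i}).
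\end{equation}
\end{definition}

The integral is Gaussian, because $1+\beta\delta=e^{\beta\delta}$. It is invariant under homotopies of the drawing, since moving a vertex across an arc is a change of variables in $\Gamma$.

We now choose a particular background. It depends on a commuting variable $z_\sigma$ for each arc, an odd variable $\mu_\Delta$ for each triangle, and an odd variable $\nu_i$ for each marked side. Number the sides of each triangle $\Delta$ by $j\in\mathbb Z/3$, in any order, and put
\begin{equation}
\xi_1=\chi,\qquad \xi_2=\omega,\qquad \xi_3=\mu_\Delta-\chi-\omega,\qquad
\kappa_j(\psi)=(\xi_j,\xi_{j+1}).
\end{equation}
Each $\kappa_j$ belongs to $\Gamma$, and so does $J_z(\chi,\omega)=(-z^{-1}\omega,z\chi)$. If $\sigma$ is side $j$ of $\Delta$ and side $j'$ of $\Delta'$, the transport from $\Delta'$ to $\Delta$ is $\rho_\sigma=\kappa_j^{-1}J_{z_\sigma}\kappa'_{j'}$. If side $j$ of $\Delta$ is the $i$-th marked side, we take $\psi_i=\kappa_j^{-1}(0,\nu_i)$. Thus
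\begin{align}
\delta(\psi-\rho_\sigma\psi')&=(\xi_j+z_\sigma^{-1}\xi'_{j'+1})(\xi_{j+1}-z_\sigma\xi'_{j'}),\label{arcfactor}\\
\delta(\psi-\psi_i)&=\xi_j(\xi_{j+1}-\nu_i).\label{sidefactor}
\end{align}
Nothing here refers to an orientation of $\Sigma$. We use this background for the rest of the section.

\subsection{Normal regions}

A \emph{region} is a compact subsurface $S\subset\Sigma$ that meets $\partial\Sigma$ exactly in one interval inside each marked side. Its \emph{frontier} consists of closed curves and of $N$ paths. If $G$ is embedded, a thin neighborhood of the vertices, the flags and the edges of $A$ is a region $S_A$. Its frontier is the boundary of $(V,A)$, cut at the flags.

Let $S$ be transverse to the arcs, and cut it along them into \emph{pieces}. If some piece is not a disc, put $W(S)=0$. Otherwise give each piece a variable $\psi$. Write one factor \eqref{arcfactor} for each interval of $S$ on an arc, and one factor \eqref{sidefactor} for each marked side. The weight $W(S)$ is the integral of their product.

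\begin{lemma}\label{expand}
If $G$ is embedded, then $\cZ_G=\sum_{A\subset E}\beta^A\,W(S_A)$.
\end{lemma}

\prf Expand \eqref{Z}. In the term of $A$, subdivide the edges and flags so that each segment meets at most one side. By \eqref{delta} the integral does not change. Now contract the segments that meet no side. This leaves one variable per piece. If a piece is not a disc, one of these segments closes a cycle and gives $\delta(0)=0$. \qed

A \emph{cap} is a piece that is a half-disc along a marked side and meets no other side. Its weight is $1$. We call $S$ \emph{normal} if, caps aside, each component of the frontier within a triangle joins two different sides.

\begin{lemma}\label{normal}
Either $W(S)=0$ and some frontier curve of $S$ bounds a disc in $\Sigma$, or $S$ is isotopic to a normal region of the same weight.
\end{lemma}

\prf Suppose that a closed frontier curve lies inside a triangle. Then some piece is not a disc, or is a disc that meets no side. In both cases $W(S)=0$, and the first alternative holds.

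Otherwise all pieces are discs. If $S$ is not normal, some frontier path in a triangle has both ends on one side, and this side is an arc $\sigma$. An innermost such path cuts off a half-disc. We push the path across $\sigma$ and check that the weight is unchanged.

If the half-disc lies in $S$, it is a piece whose variable occurs in one factor only. That factor integrates to $1$.

If it lies outside $S$, two consecutive intervals on $\sigma$ touch the same piece, and they get merged. We have
\[
\delta(\psi-\rho_\sigma\psi')\,\delta(\psi-\rho_\sigma\psi'')=\delta(\psi-\rho_\sigma\psi')\,\delta(\psi'-\psi'').
\]
The last factor merges the two pieces on the other side of $\sigma$. If these are the same piece, the factor vanishes, and the new piece is indeed not a disc.

Each move lowers the number of crossings of the frontier with the arcs, so the process stops. \qed

For a normal region, let $m_\sigma$ be its number of intervals on $\sigma$. Let $m_i$ be $0$ if there is a cap on the $i$-th marked side, and $1$ otherwise. In a triangle whose sides carry the numbers $m',m'',m'''$, exactly $m'+m''-m'''$ frontier paths join the first two sides. So the vector $m$ determines the region $S_m$ up to isotopy, and also its weight $W_m$.

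The corners of a triangle lie outside $S_m$. Hence its pieces, other than caps, are \emph{strips} joining two different sides and at most one central \emph{tripod} touching all three. The tripod is present when $m'+m''+m'''$ is odd. We put
\begin{equation}
X_m=\prod_\sigma z_\sigma^{m_\sigma}\prod_i\nu_i^{m_i}\prod_{\Delta\ \text{with a tripod}}\mu_\Delta .
\end{equation}

\begin{proposition}\label{leading}
The monomial $X_m$ has coefficient $\pm1$ in $W_m$. It does not occur in $W_{m'}$ unless $m'\ge m$ componentwise. In particular the $W_m$ are linearly independent.
\end{proposition}

\prf The factors \eqref{arcfactor} and \eqref{sidefactor} have degree one in $z_\sigma$ and $\nu_i$. This proves the second statement. Their top coefficients are $-\xi_j\xi'_{j'}$ and $-\xi_j$. So in the coefficient of $\prod z_\sigma^{m_\sigma}\prod\nu_i^{m_i}$, each piece other than a cap receives one factor $\xi_j$ for each side $j$ that it touches. The integral then factorizes over the pieces. A strip gives $\int d\psi\,\xi_j\xi_l=\pm1$, since $j\ne l$. A tripod gives $\int d\psi\,\xi_1\xi_2\xi_3=\pm\mu_\Delta$. \qed

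\begin{example}
{\rm Glue sides $1$ and $2$ of one triangle to form a M\"obius band, and mark side $3$. Let $G$ have one vertex, one flag and one loop along the core. The flag sets $\xi_3=0$, $\xi_1=\nu$ and $\xi_2=\mu-\nu$, so that $\cZ_G=1+\beta(1-z)\nu\mu$. The two terms come from a cap and from a tripod.}
\end{example}

\subsection{The Pfaffian formula}

\begin{theorem}\label{general}
Let $F$ be an isotopy invariant of regions, with rational values, that vanishes whenever a frontier curve bounds a disc in $\Sigma$. There is a linear form $\cL_F$ on the span of the $W_m$ such that, for every graph $G$ embedded in $\Sigma$,
\begin{equation}\label{formula}
\sum_{A\subset E}\beta^A F(S_A)=\cL_F(\cZ_G).
\end{equation}
Suppose that $G$ is homotopic to a drawing of width at most $M$. Then the right side is a rational linear combination of at most $2^{T+N}(2M+1)^d$ Pfaffians, namely the coefficients in $\mu,\nu$ of $\cZ_G$ at the points $z\in\{1,\dots,2M+1\}^d$. These Pfaffians have size at most $2|V|+T+3N$, and their entries are affine in $\beta$. The combination depends only on the triangulation, $F$ and $M$.
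\end{theorem}

\prf By Proposition \ref{leading} we may define $\cL_F(W_m)=F(S_m)$. Then \eqref{formula} follows from Lemmas \ref{expand} and \ref{normal}.

Write $\cZ_G=\sum_m N_m(\beta)W_m$. Subdivide a drawing of width at most $M$ as in Lemma \ref{expand}. By \eqref{arcfactor}, the exponents of each $z_\sigma$ in $\cZ_G$ lie in $[-M,M]$. If $N_m\neq0$, choose a maximal $m'\ge m$ with $N_{m'}\ne0$. Then $X_{m'}$ occurs in $\cZ_G$, so $m_\sigma\le M$ for all $\sigma$.

Among the vectors with all $m_\sigma\le M$, the matrix of coefficients of $X_m$ in $W_{m'}$ is triangular with diagonal entries $\pm1$. So each $N_m$ is a fixed linear combination of coefficients of $\cZ_G$. These are obtained by interpolation in $z$ on the stated grid.

Finally, fix $z$. To extract a monomial in $\mu,\nu$, set the other odd parameters to zero and integrate over those in the monomial. This is a Gaussian integral in at most $2|V|+T+N$ variables with $2N$ linear factors, hence a Pfaffian. \qed

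The proof is effective. Each $W_m$ is itself the integral of a product of linear factors, so its coefficients come from Pfaffians in the same way. If $F$ can be evaluated in polynomial time, the whole formula can be written down in time polynomial in the size of the drawing and in $2^{T+N}(2M+1)^d$.

\subsection{Application to Bollob\'as-Riordan polynomials}

We first check that the width can be taken linear in the number of edges.

\begin{lemma}\label{width}
Let $G$ be a connected ribbon graph with $n$ edges and $N$ flags, embedded in its closed surface. Make a hole at the end of each flag, and possibly further holes inside the faces, so that $b\ge1$ and $d\geq1$ in \eqref{count}. One can find in polynomial time a triangulation, and a drawing homotopic to $G$ of width at most $4n+N$.
\end{lemma}

\prf For each hole, add an auxiliary loop at a vertex, enclosing only that hole and its flag, if any. In the dual of the enlarged graph choose a spanning forest whose trees each contain exactly one face with a hole. Delete the corresponding edges. Each face of the remaining graph $Y$ is a disc with one hole, so $\Sigma$ is a regular neighborhood of $Y$. A deleted edge is a chord of one of these faces. It is homotopic to part of the boundary walk of that face.

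Prune the leaves of $Y$, keeping the flags. Split the vertices of degree at least four into trivalent trees, and suppress those of degree two. Cutting across each edge that joins two trivalent vertices gives a triangulation.

A boundary walk crosses each arc at most twice. Joining the two ends of an edge of $G$ to the new positions of their vertices adds at most two crossings. So each edge crosses each arc at most four times, and each flag at most once. \qed

\begin{theorem}\label{main}
Let $G$ be a connected ribbon graph, orientable or not, with $n\geq2$ edges and Euler genus $g$.
\begin{enumerate}
\item[(i)] If $G$ has $N\ge1$ flags and $(g,N)\neq(0,1)$, each $\Xi_G^\pi$ is a linear combination of at most $(C(n+N))^{3g+4N-6}$ Pfaffians, where $C$ is an absolute constant. In particular $(Cn)^{3g-2}$ Pfaffians suffice for $Q_G$ and $U_G^\star$ when $g\ge1$, and $n^{O(g+1)}$ suffice for each coefficient of $V^\star_G$ in the momenta.
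\item[(ii)] For all $j,k\ge1$, the coefficient of $q^jw^k$ in $Z_G$ is a linear combination of $n^{O(g+k)}$ Pfaffians.
\end{enumerate}
The Pfaffians have size $O(n+N)$ and entries affine in $\beta$. The formulas can be written down in time polynomial in these bounds. In particular quasi-trees can be counted in time $n^{O(g+1)}$.
\end{theorem}

\prf For (i), make one hole per flag. Let $F(S)$ be $1$ if the frontier has no closed curve and induces $\pi$, and $0$ otherwise. Apply Theorem \ref{general} and Lemma \ref{width}. Here $d=3g+4N-6$ and $T+N\le d+2$.

For (ii) we must also count subgraphs with contractible boundary curves. We mark these using the fact that a tree has one more vertex than edges, as Liu and Chow did for forests \cite{LC}.

Call \emph{island} a component of $S_A$, or of its complement in the closed surface, that is a disc. If $bc(A)=k$, there are at most $k+1$ islands. An island is a tree of $A$, or a tree of the dual graph made of faces and of edges not in $A$. Let $P$ run over the sets obtained by picking one vertex, face or edge in each island. Then
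\[
\sum_P(-1)^{\text{number of edges in }P}=1 .
\]
Insert this identity in the sum over $A$, and exchange the two sums. There are $n^{O(k)}$ possible sets $P$, each edge of $P$ being labeled as present or absent.

Fix $P$. Put $\beta_e=0$ on its absent edges, and keep only the terms that contain its present edges. This costs at most $2^{k+1}$ evaluations, since everything is affine in each $\beta_e$. Attach a flag to each vertex of $P$ and to one end of each present edge of $P$. Make a hole in each face of $P$ and in one face next to each absent edge of $P$. Call these flags and holes the marks. Add three unmarked holes to ensure $d\ge1$.

Let $F$ be the indicator of the following condition: $k(A)=j$, $bc(A)=k$, each mark lies in an island, and each island has exactly one mark. By filling the holes, this can be read off the isotopy class of the region. The condition fails if a frontier curve bounds a disc in $\Sigma$, because an innermost such disc is an island without a mark. So Theorem \ref{general} applies, with $d$, $T$ and $N$ all $O(g+k)$. \qed

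\section{The Number of Backgrounds}

We now ask when a formula of bounded length exists, as it does for dimers. Let $\Sigma$ have Euler genus $g\ge1$, one hole, one marked side and a fixed triangulation.

Let $h=(h_\sigma)$ be a family of matrices in $SL_2(\mathbb C)$. We write $\cZ_G(h)$ for the integral \eqref{Z} with $\rho_\sigma\psi=h_\sigma\psi+\eta_\sigma$, where the components of the $\eta_\sigma$ and of $\psi_1$ are independent Grassmann generators. It has a bounded number of coefficients, and each is a Pfaffian.

\begin{definition}
Let $r_\Sigma(M)$ be the least $r$ for which there exist families $h_1,\dots,h_r$ and linear forms $\lambda_1,\dots,\lambda_r$ on this Grassmann algebra such that
\begin{equation}\label{finite}
Q_G(\beta)=\sum_{s=1}^r\lambda_s\big(\cZ_G(h_s)\big)
\end{equation}
for all graphs $G$ with one flag that are embedded in $\Sigma$ with width at most $M$.
\end{definition}

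\begin{theorem}\label{threshold}
We have $r_\Sigma(M)=1$ for orientable surfaces, $r_\Sigma(M)\le2$ for the projective plane and $r_\Sigma(M)\le6$ for the Klein bottle. For a non-orientable surface with $g\geq3$ there is a constant $c_\Sigma>0$ such that, for large $M$,
\begin{equation}\label{bounds}
c_\Sigma\,M^{\lfloor g/3\rfloor}\le r_\Sigma(M)\le(2M+1)^{3g-2}.
\end{equation}
\end{theorem}

The upper bound in \eqref{bounds} is contained in Theorem \ref{general}. The lower bound is proved in subsection \ref{lower}. We treat the bounded cases here.

\subsection{Orientable surfaces}

Take $h=1$ and $\psi_1=0$. The transport around a cycle $\gamma$ is a translation $\eta(\gamma)=(\chi(\gamma),\omega(\gamma))$, which is linear in the homology class of $\gamma$.

A component without the flag has an integrand invariant under translations, so its weight is zero. A connected $A$ contributes $\prod_j\delta(\eta(\gamma_j))$, where the $\gamma_j$ are its fundamental cycles. With all translations equal to zero this gives $\tau_G$, on any surface.

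Let $\lambda$ be the Gaussian expectation defined by Wick's rule from the intersection form:
\[
\langle\chi(\gamma)\chi(\gamma')\rangle=\gamma\cdot\gamma',\qquad
\langle\omega(\gamma)\omega(\gamma')\rangle=-\gamma\cdot\gamma',\qquad
\langle\chi(\gamma)\omega(\gamma')\rangle=0 .
\]
It sends $\prod_j\delta(\eta(\gamma_j))$ to $\det(\gamma_i\cdot\gamma_j)$. This determinant is $1$ if $bc(A)=1$. Otherwise it is $0$, because a boundary curve is a nonzero class in the kernel of the form. Hence $Q_G=\lambda(\cZ_G(1))$. This is the formula of \cite{KRTW} for $U_G^\star$, with the intersection form playing the role of the Moyal phase.

\subsection{The projective plane and the Klein bottle}

Write $\cZ_G^0=\int d\psi_1\,\cZ_G$ for the integral without the flag. In it a tree component has weight $0$. By \eqref{loop}, a component with one cycle $\gamma$ has weight $t_\gamma$. If the translations vanish, a component with more cycles has weight $0$, as in \cite{For,Ken}.

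Let $Q^{(j)}$ be the part of $Q_G$ that comes from quasi-trees of Euler genus $j$. Then $Q^{(0)}=\tau_G$, and $Q^{(1)}$ counts connected subgraphs with a single cycle, which is one-sided. All backgrounds below have trivial transport around the hole.

On the projective plane, essential simple curves are one-sided and any two of them meet. With $h_\gamma=-1$ on these curves and no translations, $\cZ^0_G=4Q^{(1)}$. So two backgrounds suffice.

The Klein bottle has fundamental group $\langle a,a'\mid a^2=a'^2\rangle$, and four isotopy classes of essential simple curves \cite{Lic}. They are the one-sided curves $a$ and $a'$, and the two-sided curves $a^2$ and $b=aa'^{-1}$. The last one meets each of the other three.

Let $\cD(u,v)$ be $\cZ^0_G$ for $h_a=\mathrm{diag}(u,u^{-1})$, $h_{a'}=\mathrm{diag}(v,v^{-1})$ and no translations. Let $B$ be the sum over subgraphs whose components each have a single cycle, of class $b$, with a factor $4$ per component. Then
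\[
\cD(-1,1)+\cD(1,-1)=4Q^{(1)}+2B,\qquad \cD(i,-i)-\cD(i,i)=B .
\]
This gives $Q^{(1)}$ from four backgrounds.

For $Q^{(2)}$, take $\rho_a\psi=-\psi$ and $\rho_b\psi=\psi+\eta$, which satisfy $aba^{-1}b=1$. Only a component with at least two independent cycles can depend on $\eta$. Its Euler characteristic is negative, so one of its boundary curves bounds a complementary disc in the closed surface.

If the component has another boundary curve, the first one runs exactly once along some edge. The other delta functions then turn the factor of that edge into $\delta(0)=0$.

Otherwise the component is a Klein bottle with one hole. Any further component lies in the disc and has weight zero. The weight of this component is $\int d\psi\,\delta(\psi-\rho_\gamma\psi)\delta(\psi-\rho_{\gamma'}\psi)$ for a basis $\gamma,\gamma'$ of the free group $\pi_1(\Sigma)$. By \eqref{delta} this is invariant under Nielsen moves, so we may use the basis $a,b$. The result is $4\delta(\eta)$.

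Thus the coefficient of $\delta(\eta)$ in $\cZ^0_G$ is $4Q^{(2)}$. With $\tau_G$, we have used six backgrounds.

\section{Lower Bounds}

In this section $\Sigma$ is non-orientable, with one hole and $g\ge3$.

\subsection{Removing crossings}

\begin{lemma}\label{uncross}
Let $G$ be drawn in $\Sigma$ in general position, with nonzero rational weights and with its flag, if any, uncrossed. One can construct in polynomial time an embedded graph $G'$ of the same width, with rational weights, and a rational $K\neq0$, such that $\cZ_{G'}=K\cZ_G$ in every background and $\tau_{G'}=K\tau_G$.
\end{lemma}

\prf We use the classical series and star-mesh transformations. Integrating over the inner vertices of a path with weights $\beta_s$ gives $\big(\prod_s\beta_s\big)\big(\sum_s\beta_s^{-1}+\delta\big)$. Up to a nonzero constant, an edge of weight $\beta$ can therefore be replaced by any path with $\sum_s\beta_s^{-1}=\beta^{-1}$. So we may assume that each crossing is formed by two short edges $v_1v_3$ and $v_2v_4$ of weight $1$, inside a triangle.

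Replace them by a wheel with rim $v_1v_2v_3v_4$, giving weight $4$ to the spokes and $-1$ to the rim edges. Completing the square at the hub gives
\[
\int d\psi\,\exp\Big(4\sum_{i=1}^4\delta(\psi-\psi_{v_i})\Big)=16\exp\Big(\sum_{i<j}\delta(\psi_{v_i}-\psi_{v_j})\Big).
\]
The rim cancels four of the six terms and leaves the two diagonals. The same identities, in the trivial background with one original vertex fixed at $\psi=0$, give the statement for $\tau$. \qed

Apply Theorem \ref{general} with no marked side. Let $F$ be the indicator that the frontier is a single curve, not bounding a disc, and call the resulting form $\cL^0$. A single frontier curve bounds a disc exactly when $A$ is a spanning tree. So $Q_G=\tau_G+\cL^0(\cZ_G^0)$ for embedded graphs. For drawn graphs this gives
\begin{equation}\label{drawn}
Q_{G'}/K=\tau_G+\cL^0(\cZ^0_G).
\end{equation}

By \eqref{loop}, the product $t_{\gamma_1}\cdots t_{\gamma_l}$ is the integral $\cZ^0$ of $l$ separate vertices, each with one loop of weight $1$. Hence $\cL^0$ is defined on all polynomials in the traces. If the curves are simple and disjoint, its value on this product is $1$ when $l=1$ and $\gamma_1$ is one-sided, and $0$ otherwise. This includes the case $l=0$.

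Put $[\gamma]=\frac12\tr h_\gamma=1-\frac12t_\gamma$ and $\Lambda=-2\cL^0$. For disjoint simple curves we obtain
\begin{equation}\label{onesided}
\Lambda\big([\gamma_1]\cdots[\gamma_l]\big)=\text{the number of one-sided curves among the }\gamma_i .
\end{equation}

\subsection{Three crosscaps}

Let $\Sigma_3$ be the surface with three crosscaps and one hole. We present it as the real blow-up of the torus $\mathbb R^2/\mathbb Z^2$ at the origin, with a small hole at $(\frac12,\frac12)$. Let $c$ be the exceptional curve. Let $a$ and $a'$ be the lifts of the circles $y=0$ and $x=0$. These three curves are simple and one-sided. The curves $a$ and $a'$ are disjoint, and each crosses $c$ once.

The next lemma shows that on this surface $\cL^0$ can extract a coefficient of arbitrarily high order. Both lower bounds rest on it.

\begin{lemma}\label{extract}
For all integers $j,D\geq0$,
\begin{equation}
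\cL^0\Big(t_{a^2}\,t_{a'}\,\big(1-[c]^{D+1}\big)\,[a]^j\Big)=
\begin{cases}8&\text{if }j=D,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\prf Let $b_\pm$ be the circles $y=\pm\frac14$, and $b'_\pm$ the circles $x=\pm\frac14$. They are two-sided and disjoint from $c$. The curves $b_\pm$ are also disjoint from $a$. The trace identity $[u][v]=\frac12([uv]+[uv^{-1}])$ has three consequences.

First, smoothing the crossing of $a$ with $c$ in the two possible ways gives $b_+$ and $b_-$, and similarly for $a'$. So
\[
[a][c]=B:=\tfrac12([b_+]+[b_-]),\qquad [a'][c]=B':=\tfrac12([b'_+]+[b'_-]).
\]

Second, if $\gamma$ crosses $b_\pm$ once, then $[b_\pm][\gamma]$ is the average of $[\cdot]$ over the two Dehn twists of $\gamma$ along $b_\pm$. These twists fix $a$ and $c$, and the twisted curves again cross each of $b_+$ and $b_-$ once. So for every $s\geq 0$, $B^s[a']$ is an average over simple one-sided curves disjoint from $a$. Likewise $B^sB'$ is an average over simple two-sided curves disjoint from $c$.

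Third, $[a]^2=\frac12(1+[a^2])$, and $a^2$ is the boundary of a thin M\"obius band around $a$. So $[a]^s$ is an average over families of disjoint curves close to $a$. Each family has one one-sided curve if $s$ is odd, and none if $s$ is even. The same holds for $c$.

We can now apply \eqref{onesided}. Since $[a]^j[c]^l$ equals $B^l[a]^{j-l}$ or $B^j[c]^{l-j}$, the value $\Lambda([a]^j[c]^l)$ is the parity of $j+l$. It does not change when $j$ increases by $2$. Next,
\[
[a]^j[c]^l[a']=\begin{cases}[a]^{j-l}\,B^l[a']&\text{if }j\ge l,\\ [c]^{l-j-1}\,B^jB'&\text{if }j<l,\end{cases}
\]
and therefore
\[
\Lambda\big([a]^j[c]^l[a']\big)=\begin{cases}1&\text{if $j-l$ is even},\\ 2&\text{if $j-l$ is odd and positive},\\ 0&\text{if $j-l$ is odd and negative.}\end{cases}
\]
It follows that $\Lambda\big((1-[a]^2)[a]^j[c]^l[a']\big)$ is $-2$ if $j=l-1$, and $0$ otherwise.

Finally $t_{a^2}t_{a'}=8(1-[a]^2)(1-[a'])$. Of the four terms of $(1-[a'])(1-[c]^{D+1})$, only $[a'][c]^{D+1}$ contributes. So $\Lambda$ takes the value $-16$ if $j=D$, and $0$ otherwise. \qed

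Now let $3k\le g$. Present $\Sigma$ as a disc with $g$ twisted bands attached side by side. Divide the disc into sectors around a point $v_0$, so that $k$ sectors carry three bands each. Each of these is a copy of $\Sigma_3$, with curves $a_i,a'_i,c_i$. One more sector holds the remaining bands and the marked side, if any. Let $G_0$ be the vertex $v_0$ with $k$ loops $a_1^2,\dots,a_k^2$ of weight $1$, each drawn in its own sector.

\begin{lemma}\label{product}
For every polynomial $P(x_1,\dots,x_k)$, the number
\begin{equation}\label{prod}
\cL^0\Big(\cZ^0_{G_0}\,P\big([a_1],\dots,[a_k]\big)\prod_{i=1}^k t_{a'_i}\big(1-[c_i]^{D+1}\big)\Big)
\end{equation}
is $8^k$ times the coefficient of $x_1^D\cdots x_k^D$ in $P$.
\end{lemma}

\prf Expand the factors that follow $\cZ^0_{G_0}$ into monomials $\Pi_1\cdots\Pi_k$, where $\Pi_i$ is a monomial in $t_{a_i},t_{a_i'},t_{c_i}$ divisible by $t_{a_i'}$. Then $\cZ^0_{G_0}\Pi_1\cdots\Pi_k=\cZ^0_G$, where $G$ is $G_0$ together with separate one-loop vertices drawn in the sectors.

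This graph is the join at $v_0$ of graphs $G_i$, one in each sector. Each $G_i$ is disconnected, so $\tau_{G_i}=\tau_G=0$. Remove the crossings within each sector. The quantity $bc(A)-1$ is additive under such a join, so $Q$ is multiplicative. Applying \eqref{drawn} in $\Sigma$ and in each sector gives
\[
\cL^0\big(\cZ^0_{G_0}\Pi_1\cdots\Pi_k\big)=\prod_i\cL^0\big(t_{a_i^2}\Pi_i\big).
\]
The result follows from Lemma \ref{extract} by linearity. \qed

\subsection{End of the proof of Theorem \ref{threshold}}\label{lower}

Take $k=\lfloor g/3\rfloor$, and attach the flag to $v_0$ through the last sector. For $j,j'\in\{0,\dots,D\}^k$, apply Lemma \ref{product} to $P=\prod_ix_i^{j_i+j'_i}$. The graphs $G$ in its proof have $O(D+1)$ loops, taken from a fixed finite list of curves. So for large $M$ their width is at most $M$ when $D=\lfloor\varepsilon M\rfloor$, where $\varepsilon>0$ depends only on $\Sigma$ and its triangulation.

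Suppose that \eqref{finite} holds. It applies to each $G'$, so Lemma \ref{uncross} and \eqref{drawn} give
\[
\cL^0(\cZ^0_G)=\sum_{s=1}^r\lambda_s\big(\cZ_G(h_s)\big).
\]
Moreover $\cZ_G(h_s)$ is $\cZ_{G_0}(h_s)$ multiplied by the number $\Pi_1\cdots\Pi_k$ evaluated at $h_s$. Let $x_{s,i}$ be the value of $[a_i]$ at $h_s$. Summing over the monomials, we find constants $C_s$, independent of $j$ and $j'$, such that
\[
\sum_{s=1}^rC_s\prod_i x_{s,i}^{\,j_i}\prod_i x_{s,i}^{\,j'_i}=
\begin{cases}8^k&\text{if }j_i+j'_i=D\text{ for all }i,\\0&\text{otherwise.}\end{cases}
\]
As a matrix indexed by $(j,j')$, the left side has rank at most $r$. The right side has rank $(D+1)^k$. This proves the lower bound in \eqref{bounds}. \qed

\subsection{Counting cliques}

Theorem \ref{threshold} concerns one kind of formula. We now turn to arbitrary algorithms. We use two known facts. Counting the $k$-cliques of a graph is \#W[1]-complete \cite{FlG}. Under the Exponential Time Hypothesis, no algorithm decides whether a graph on $p$ vertices has a $k$-clique in time $f(k)p^{o(k)}$, for any computable $f$ \cite{CHKX}.

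\begin{theorem}\label{hard}
Counting the quasi-trees of an unweighted ribbon graph is \#W[1]-hard under parameterized Turing reductions, the parameter being the Euler genus $g$. Under the Exponential Time Hypothesis it cannot be done in time $f(g)n^{o(g)}$, for any computable $f$.
\end{theorem}

\prf Let $H$ be a simple graph on the vertex set $X=\{2,\dots,p+1\}$, and let $2\le k\le p$. We count its $k$-cliques in time $p^{O(1)}$, using the numbers of quasi-trees of ribbon graphs of Euler genus at most $3k$. Both statements follow from this.

\medskip\noindent\emph{Cliques as a coefficient.}
For $u\in X$, let $f_u$ and $\tilde f_u$ be the polynomials of degree at most $p$ that vanish at $1$ and that, on $X$, are the indicators of $x\neq u$ and of $x$ being adjacent to $u$. Put
\[
P_0=\prod_{i<j}\prod_{u\in X}\big(f_u(x_i)+\tilde f_u(x_j)\big).
\]
At a point of $X^k$, the product over $u$ is $2^{\deg x_j-1}$ if $x_i$ and $x_j$ are adjacent, and $0$ otherwise. The degree of $P_0$ in each variable is at most $D=kp^2$. Put
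\[
R_j(x)=\sum_{y\in X}2^{(j-1)(1-\deg y)}\sum_{l=0}^Dy^l x^{D-l}-r_j\,x^{D+1},
\]
with $r_j$ chosen so that $R_j(1)=0$. If $f$ has degree at most $D$, the coefficient of $x^D$ in $R_jf$ is $\sum_y2^{(j-1)(1-\deg y)}f(y)$. Hence the coefficient of $x_1^D\cdots x_k^D$ in $P=P_0\prod_jR_j(x_j)$ is $k!$ times the number of $k$-cliques. It remains to compute \eqref{prod} for this $P$, with $g=3k$.

\medskip\noindent\emph{Drawing the product.}
In \eqref{prod}, $\cZ^0_{G_0}$ is multiplied by $L=p^{O(1)}$ factors, of the forms
\[
t_{a_i'},\qquad 1-[c_i]^{D+1},\qquad R_j([a_j]),\qquad f_u([a_i])+\tilde f_u([a_j]).
\]
By the trace identity, $t_{\gamma^l}$ is a polynomial of degree $l$ in $[\gamma]$ that vanishes at $[\gamma]=1$. So each factor can be written as $\sum_\gamma y_\gamma t_\gamma$, where the $y_\gamma$ are nonzero rationals of polynomial bit size. Each $\gamma$ is a power of some $a_i$, $a_i'$ or $c_i$, with exponent at most $D+1$.

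For each factor, draw a new vertex with a loop of weight $\epsilon y_\gamma$ in each class $\gamma$. By \eqref{loop} this vertex contributes $\epsilon\sum_\gamma y_\gamma t_\gamma+O(\epsilon^2)$. Together with $G_0$ we obtain a disconnected graph $G_\epsilon$. The polynomial $\cL^0(\cZ^0_{G_\epsilon})$ has degree $p^{O(1)}$ in $\epsilon$, and its coefficient of $\epsilon^L$ is \eqref{prod}.

The loops pass through the bands $p^{O(1)}$ times in total. Drawing them as parallel strands in the bands and as chords in the disc creates $p^{O(1)}$ crossings. By \eqref{drawn} and interpolation at $\epsilon=1,2,\dots$, it suffices to evaluate $Q$ on polynomially many embedded graphs, of polynomial size and with rational weights of polynomial bit size.

\medskip\noindent\emph{Removing the weights.}
After clearing denominators, each such value is an integer of polynomial bit size. It is determined by its residues modulo polynomially many primes $\ell=p^{O(1)}$ that divide no denominator. Modulo $\ell$, replace each weight by its representative in $\{1,\dots,\ell\}$. Then replace each edge by that many parallel copies, placed side by side.

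Two consecutive copies in a subgraph enclose a boundary component that uses only one side of each. So a quasi-tree contains at most one copy of each edge. The number of quasi-trees of the new unweighted graph is therefore the required residue. This graph is embedded in $\Sigma$. Either it is disconnected and the number is $0$, or its Euler genus is at most $3k$. \qed

Theorems \ref{main} and \ref{hard} show that the exponent of quasi-tree counting is linear in the genus, under the Exponential Time Hypothesis. Theorem \ref{threshold} shows the same unconditionally for the number of backgrounds. We have not determined the exact exponent in \eqref{bounds}.

\end{document}
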